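# Two-time correlation functions and a Lee-Yang theorem for an interacting Bose gas with an arbitrary number of levels

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Lee-Yang zeros of $N$ bosons on $s$ levels with interaction $\gamma\sum_i\hat n_i^2$ are studied. We show that the real zeros coincide with zeros of a symmetrized two-time correlation function. For repulsive interaction, all Lee-Yang zeros are real for all $N$, $s$ and level energies if and only if $\beta\gamma\ge0.5868\ldots$. At every higher temperature, the number of non-real zeros is bounded by a constant depending only on $\beta\gamma$. For two levels this number is less than $\pi/(2\beta\gamma)$, which is asymptotically sharp. The zeros for attractive interaction are also located for large $N$.

## 1 Introduction

Lee and Yang showed that the thermodynamics of a system is encoded in the complex zeros of its partition function, and that for an Ising ferromagnet these zeros lie on a circle [1,2]. Theorems confining the zeros to a curve are now known for wide classes of ferromagnets [3,4] and for some interacting fermions [5]. The zeros can also be measured through the coherence of a probe spin [6,7]. For bosonic systems, methods based on energy fluctuations [8] and on a trapped ion [9] have been proposed.

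Our starting point is the work of Gnatenko, Kargol and Tkachuk [10]. They expressed a two-time correlation function of an interacting Bose gas through the *derivative* of a partition function with one complex level energy. For *two* levels they showed that the Lee-Yang zeros are real if $\beta\gamma>\frac12\ln2$, and compared the two sets of zeros by the Gauss-Lucas theorem. The approach was later applied to spins and to $q$-deformed bosons [11,12].

The two-level polynomial of [10] is a Taylor section of the partial theta function. Its exact condition for real zeros therefore follows from Katkova, Lobova and Vishnyakova [13], and Kostov and Shapiro [14] showed that such sections have a bounded number of non-real zeros. For more than two levels the partition function is no longer such a section, and we know of no corresponding results.

Our aim is to treat any number of levels with arbitrary energies, and to find how many Lee-Yang zeros appear as sign changes of a correlation function. In Section 2 we express the partition function itself through correlation functions. In Section 3 we find the exact temperature range in which the zeros are always real. Section 4 deals with arbitrary temperature, and Section 5 with two levels. Section 6 contains conclusions.

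## 2 Relation of two-time correlation functions with the partition function

Let us consider $N\ge1$ bosons on $s\ge2$ levels in the canonical ensemble, with
$$H=\sum_{i=1}^s\epsilon_i\hat n_i+\gamma\sum_{i=1}^s\hat n_i^2,\qquad \hat n_i=a_i^+a_i,\qquad\gamma\ne0.\tag{1}$$
Put $g=\beta\gamma$ and $x_i=e^{-\beta\epsilon_i}$. The partition function is
$$Z_N(x_1,\dots,x_s)=\sum_{n_1+\dots+n_s=N}\ \prod_{i=1}^sx_i^{n_i}e^{-gn_i^2}.\tag{2}$$
The energies are not ordered, so we may give the probed level the label 1. The Lee-Yang zeros are the $N$ zeros of
$$P(z)=Z_N(z,x_2,\dots,x_s)=\sum_{n=0}^Np_nz^n,\qquad p_n=e^{-gn^2}b_{N-n},\tag{3}$$
where $b_m=Z_m(x_2,\dots,x_s)$. They do not depend on $\epsilon_1$.

As in [10], we have $a_1(t)=a_1e^{-i(\epsilon_1-\gamma+2\gamma\hat n_1)t/\hbar}$. Put $\tau=t_1-t_2$ and $z=x_1e^{2i\gamma\tau/\hbar}$. Using $a_1F(\hat n_1)a_1^+=(\hat n_1+1)F(\hat n_1+1)$, we obtain
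$$G_1(\tau)=\langle a_1^+(t_1)a_1(t_2)\rangle=e^{i(\epsilon_1-\gamma)\tau/\hbar}\,\frac{zP'(z)}{P(x_1)},\tag{4}$$
$$G_2(\tau)=\langle a_1(t_2)a_1^+(t_1)\rangle=e^{i(\epsilon_1+\gamma)\tau/\hbar}\,\frac{zP'(z)+P(z)}{P(x_1)}.\tag{5}$$
Equation (4) is the relation found in [10]. Equation (5) lets us eliminate the derivative:
$$\frac{P(z)}{P(x_1)}=e^{-i(\epsilon_1+\gamma)\tau/\hbar}G_2(\tau)-e^{-i(\epsilon_1-\gamma)\tau/\hbar}G_1(\tau).\tag{6}$$
At the delay $\tau_*=\pi\hbar/(2\gamma)$ this combination becomes an anticommutator:
$$D(\epsilon_1)\equiv-ie^{-i\epsilon_1\tau_*/\hbar}\,\langle\{a_1^+(\tau_*),a_1(0)\}\rangle=\frac{P(-e^{-\beta\epsilon_1})}{P(e^{-\beta\epsilon_1})}.\tag{7}$$
So the zeros of the real function $D(\epsilon_1)$ are exactly the real Lee-Yang zeros. At such a zero,
$$|D'(\epsilon_1)|=\beta\,\Delta(z),\qquad\Delta(z)\equiv\frac{|zP'(z)|}{P(|z|)}.\tag{8}$$
We now find how many zeros are real, and bound $\Delta$ from below.

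## 3 Lee-Yang zeros at low temperatures

Let $g>0$, and let $[u^N]$ denote the coefficient of $u^N$. Then
$$Z_N=[u^N]\prod_{i=1}^sf(x_iu),\qquad f(z)=\sum_{n=0}^\infty e^{-gn^2}z^n.\tag{9}$$
The partial theta function $f$ is entire of order zero. We use the following known facts [13–16]. There is a constant
$$g_*=\tfrac12\ln q_\infty=0.5868\ldots,\qquad q_\infty=3.2336366\ldots,\tag{10}$$
such that all zeros of $f$ are negative if and only if $g\ge g_*$. They are simple for $g>g_*$. The number $\kappa(g)$ of non-real zeros of $f$ is finite, and $\kappa(g)\sim\pi/(2g)$ as $g\to0$.

We also need the Jacobi triple product
$$\Theta(z)=\sum_{n=-\infty}^\infty e^{-gn^2}z^n=\prod_{k=1}^\infty(1-e^{-2gk})(1+e^{-g(2k-1)}z)(1+e^{-g(2k-1)}/z).\tag{11}$$
It shows that the zeros of $\Theta$ are negative and simple, with consecutive ratio $e^{2g}$.

Our first result is the following.

**(A)** *Let $g\ge g_*$. For all $N$ and $s$, $Z_N(x_1,\dots,x_s)\ne0$ whenever all $x_i$ lie in one open half-plane whose boundary passes through the origin. In particular, all zeros of $P$ are negative, whatever the level energies. For $g>g_*$ they are simple, and the moduli of consecutive zeros differ by a factor of at least $\lambda(g)>1$. For every $0<g<g_*$ there are $N$, $s$ and energies for which $P$ has non-real zeros.*

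### 3.1 The threshold temperature

Let $e_N$ be the elementary symmetric polynomial of degree $N$. If $y_1,\dots,y_M$, with $M\ge N$, lie in an open half-plane bounded by a line through the origin, then
$$e_N(y_1,\dots,y_M)\ne0.\tag{12}$$
Indeed, the zeros of $\prod_k(u+y_k)$ lie in the opposite open half-plane. By the Gauss-Lucas theorem, its derivative of order $M-N$ cannot vanish at $u=0$. This fact is standard in the theory of stable polynomials (see [17]).

For $g\ge g_*$, Hadamard's theorem gives $f(z)=\prod_k(1+\alpha_kz)$ with $\alpha_k>0$ and $\sum_k\alpha_k<\infty$. By (9), $Z_N$ is the locally uniform limit, as $M\to\infty$, of $e_N$ in the variables $\alpha_kx_i$ with $k\le M$, $i\le s$. Since $Z_N\not\equiv0$, (12) and Hurwitz's theorem prove the first assertion of (A).

Any $z\notin(-\infty,0]$ lies in a half-plane of this kind together with the positive axis, so $P(z)\ne0$. The same argument applies when a common complex factor multiplies the $x_i$ of any group of levels.

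For the converse, take $x_2=\dots=x_s=e^g/(s-1)$ and let $s\to\infty$. Then $\prod_{i\ge2}f(x_iu)\to e^u$, so $b_m\to1/m!$ and
$$N!\,P(z/N)\to\sum_{n=0}^N\frac{N!}{(N-n)!\,N^n}\,e^{-gn^2}z^n.\tag{13}$$
These are the rescaled Jensen polynomials of $f$, as in the theory of Pólya and Schur [18]. They tend to $f$ locally uniformly as $N\to\infty$. For $g<g_*$ the function $f$ has non-real zeros. By Hurwitz's theorem so does $P$, if first $N$ and then $s$ is chosen large enough.

### 3.2 Separation of the zeros

We need a version of the principle that multiplier sequences do not decrease the minimal ratio of zeros [19]. We include a proof.

Let $A(z)=\prod_k(1+\alpha_kz)$ and $B(z)=\prod_l(1+\alpha'_lz)$ be polynomials with $\alpha_k,\alpha'_l>0$ and $\alpha_k\ge\lambda\alpha_{k+1}$, where $\lambda>1$. For $0\le n\le\deg A+\deg B$ put
$$Q(z)=[u^n]\,A(zu)B(u).\tag{14}$$
By (12), the nonzero roots of $Q$ are negative. Denote their moduli by $\rho_1\le\rho_2\le\cdots$. We claim that
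$$\rho_{k+1}\ge\lambda\rho_k.\tag{15}$$

Choose $\sigma\in(1,\lambda)$ different from all ratios $\rho_k/\rho_l$. For $\operatorname{Im}z>0$, the argument of $1+\alpha z$ increases from $0$ to $\arg z$ as $\alpha$ runs over $(0,\infty)$. The intervals $[\alpha_k,\sigma\alpha_k]$ are disjoint, so $A(\sigma z)/A(z)$ has argument in $(0,\pi)$. Thus this real rational function preserves the upper and the lower half-plane.

For $\operatorname{Im}\omega>0$, all zeros of $A(\sigma z)-\omega A(z)$ therefore lie in the upper half-plane, that is,
$$A(\sigma z)-\omega A(z)=(1-\omega)\prod_k(1+\tilde\alpha_kz),\qquad\operatorname{Im}\tilde\alpha_k>0.$$
It follows that $Q(\sigma z)-\omega Q(z)=(1-\omega)\,e_n(\{\tilde\alpha_kz\},\{\alpha_l'\})$. If $\operatorname{Im}z<0$, all arguments of $e_n$ lie in the half-plane $\{y:\operatorname{Im}(y/z)>0\}$, so this expression is nonzero.

Hence $Q(\sigma z)/Q(z)$ has nonpositive imaginary part in the lower half-plane. The zeros and poles of a nonconstant real rational function with this property are simple and alternate. No nonzero root cancels, so $\rho_1/\sigma<\rho_1<\rho_2/\sigma<\cdots$. Letting $\sigma\to\lambda$ gives (15).

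Now let $g>g_*$. As $m\to\infty$,
$$e^{-gm^2}z^{-m}f(e^{2gm}z)=\sum_{l\ge-m}e^{-gl^2}z^l\to\Theta(z).$$
So the ratios of consecutive zeros of $f$ tend to $e^{2g}$. The zeros are simple, and hence the infimum $\lambda(g)$ of these ratios exceeds 1. Applying (15) to partial products of $f(z)$ and of $\prod_{i\ge2}f(x_iz)$, and passing to the limit, completes the proof of (A).

Factorizing $P$ in (8), we also find that for $g>g_*$ every zero satisfies
$$\Delta(z)\ge\frac12\prod_{k=1}^\infty\left(\frac{\lambda(g)^k-1}{\lambda(g)^k+1}\right)^2>0.\tag{16}$$
So $D(\epsilon_1)$ changes sign exactly $N$ times. By (4) and Rolle's theorem, $G_1(\tau_*)$ vanishes at exactly $N-1$ values of $\epsilon_1$, one between each two consecutive zeros of $D$.

One more consequence of (15) holds for every $g>0$. For $k\ge1$, $y_1,\dots,y_k>0$ and any integer $m_0$, the function
$$\zeta\mapsto[u^{m_0}]\,\Theta(\zeta u)\prod_{i=1}^k\Theta(y_iu)\tag{17}$$
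has only simple negative zeros in $\mathbb C\setminus\{0\}$. To see this, cut each product (11) at its $M$-th factor. The result is a constant times $z^{-M}A(z)$, with $\lambda=e^{2g}$. Then (17) becomes a constant times $\zeta^{-M}Q(\zeta)$, with $n=m_0+(k+1)M$. The claim follows from (15) and Hurwitz's theorem as $M\to\infty$.

## 4 Lee-Yang zeros at arbitrary temperature

### 4.1 Repulsive interaction

For $0<g<g_*$, each of the $s$ factors in (9) has non-real zeros. Nevertheless, the number of non-real zeros of $P$ stays bounded as the system grows.

**(B)** *For every $g>0$ there are constants $K(g)<\infty$ and $\eta(g)>0$ with the following property. For all $N$, $s$ and level energies, all but at most $K(g)$ zeros of $P$, counted with multiplicity, are negative and satisfy $\Delta(z)\ge\eta(g)$. In particular, $D(\epsilon_1)$ changes sign at least $N-K(g)$ times.*

We rescale $P$ around its largest term, as in the Wiman-Valiron method [20]. We then show that, with a bounded number of exceptions, the rescaled polynomial is close to $\Theta$ or to a function (17). Below, $c$ and $C$ denote positive constants depending only on $g$.

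**Step 1: the index of a zero.** Convolution preserves log-concavity [21], so the sequence $b_m$ is log-concave. By (3), the ratios $r_n=p_{n-1}/p_n$ satisfy $r_{n+1}\ge e^{2g}r_n$.

Let $\nu(r)$ be the number of $r_n$ not exceeding $r$. For $\nu=\nu(r)$ we have
$$\frac{P(rz)}{p_\nu(rz)^\nu}=\sum_ld_lz^l,\qquad d_0=1,\qquad0\le d_l\le e^{-g|l|(|l|-1)}.\tag{18}$$
We call $\nu(|z|)$ the *index* of a zero $z$. Let us show that a bounded number of zeros share the same index.

The Laurent series obeying the conditions in (18) form a compact family under locally uniform convergence in $\mathbb C\setminus\{0\}$, and none vanishes identically. Each has a zero-free circle $|z|=\rho$ with $1<\rho<e$. All nearby series have the same winding number on that circle. Taking a finite cover, we may choose the circles so that all these winding numbers have modulus at most $C$.

Let $n(r)$ be the number of zeros of $P$ in $|z|\le r$. We have shown that for each $r$ there is $\rho\in(1,e)$ with $|n(r\rho)-\nu(r)|\le C$. Therefore
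$$\nu(r/e)-C\le n(r)\le\nu(r)+C.$$
Since $\nu(r)-\nu(r/e)\le1+1/(2g)$, we get $|n(r)-\nu(r)|\le C_1(g)$. So at most $2C_1+1$ zeros have any given index. It remains to bound the number of indices of exceptional zeros.

**Step 2: the local form of $P$.** For real $\mu$ put $\xi_i=x_ie^\mu$. Introduce independent grand-canonical occupation numbers $X_2,\dots,X_s$ with
$$\Pr(X_i=n)=\xi_i^ne^{-gn^2}/f(\xi_i),\qquad S=X_2+\dots+X_s.$$
Then $\Pr(S=m)\propto b_me^{\mu m}$.

Given $\nu$, we set $m=N-\nu$ and take $\mu=\mu_m\equiv\ln(b_m/b_{m+1})$. By log-concavity, both $m$ and $m+1$ are most probable values of $S$. The ratios $h_l=\Pr(S=m+l)/\Pr(S=m)$ thus lie in $[0,1]$, and $h_0=h_1=1$. From (3),
$$P(z)=p_\nu z^\nu\,\Phi(\zeta),\qquad\Phi(\zeta)=\sum_{l\ge-\nu}e^{-gl^2}h_{-l}\,\zeta^l,\qquad\zeta=ze^{\mu_m-2g\nu}.\tag{19}$$
If $z$ is a zero of index $\nu\ge1$, the terms $l=\pm1$ have modulus at most 1. This gives $e^{-g}\le|\zeta|\le e^g/h_{-1}$.

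Consider a sequence of systems with the same $g$, and one zero $z$ in each. Suppose that:

- the indices $\nu$ tend to infinity;
- every $h_l$ has a positive limit;
- the resulting limit $\Phi_\infty$ of $\Phi$ has only simple negative zeros.

The convergence is locally uniform because $h_l\le1$. Along a subsequence, $\zeta$ tends to a zero of $\Phi_\infty$ in $\mathbb C\setminus\{0\}$. Eventually $\Phi$ has exactly one zero near that point, and this zero is real because $\Phi$ has real coefficients. So along this subsequence
$$z<0\ \text{ eventually},\qquad\lim\Delta(z)=\lim\frac{|\zeta\Phi'(\zeta)|}{\Phi(|\zeta|)}>0.\tag{20}$$

**Step 3: many occupied levels.** We measure the number of occupied levels by
$$W(\mu)=\sum_{i=2}^s\frac{\xi_i}{1+\xi_i}.$$
For each $i$,
$$\operatorname{Var}X_i\le C\min(1,\xi_i),\qquad\max_n\Pr(X_i=n)\Pr(X_i=n+1)\ge c\min(1,\xi_i).\tag{21}$$
For $\xi_i\le1$, these follow from $1\le f(\xi_i)\le f(1)$ and $\mathbb EX_i^2\le\xi_i\sum_nn^2e^{-gn^2}$, with $n=0$ in the maximum. For $\xi_i>1$, the weights are proportional to $e^{-g(n-a)^2}$ with $a=\ln\xi_i/(2g)>0$. Their sum lies between $e^{-g}$ and $C$. Hence $\mathbb E(X_i-a)^2\le C$, and we take $n=\lfloor a\rfloor$.

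For any $n$ we have $|\mathbb Ee^{i\theta X_i}|^2\le1-2\Pr(X_i=n)\Pr(X_i=n+1)(1-\cos\theta)$. So (21) gives
$$\operatorname{Var}S\le CW,\qquad|\mathbb Ee^{i\theta S}|\le e^{-cW\theta^2}\quad(|\theta|\le\pi).\tag{22}$$
At $\mu=\mu_m$ the value $m$ is most probable. Chebyshev's inequality then yields
$$\Pr(S=m)\ge\frac c{\sqrt{1+W}},\qquad(m-\mathbb ES)^2\le\frac{\operatorname{Var}S}{\Pr(S=m)}\le C(1+W)^{3/2}.\tag{23}$$
By Fourier inversion and (22), $|\Pr(S=n+1)-\Pr(S=n)|\le C/W$ for all $n$. Therefore
$$|h_{l+1}-h_l|\le C\sqrt{1+W}/W.\tag{24}$$
If $\nu\to\infty$ and $W(\mu_m)\to\infty$, then every $h_l\to1$ and $\Phi_\infty=\Theta$.

Consequently there is $w=w(g)\ge1$ such that *every zero with $\nu\ge w$ and $W(\mu_m)\ge w$ is negative and has $\Delta\ge1/w$*. Otherwise, counterexamples for $w=1,2,\dots$ would contradict (20). We fix this $w$.

**Step 4: few occupied levels, all far from the onset of filling.** We claim that there is $\eta=\eta(g)\in(0,1/w)$ such that *every zero with $\nu\ge1/\eta$, $W(\mu_m)<w$ and $W'(\mu_m)<\eta$ is negative and has $\Delta\ge\eta$*.

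Suppose not, and take counterexamples with $\eta\to0$. Note that
$$W'=\sum_i\frac{\xi_i}{(1+\xi_i)^2}\ge\frac14\sum_i\min(\xi_i,\xi_i^{-1}).$$
The sum of the $\xi_i$ not exceeding 1 thus tends to zero. Since $\Pr(X_i\ne0)\le C\xi_i$ for these levels, they are all empty with probability tending to 1.

Fewer than $2w$ levels have $\xi_i>1$. Passing to a subsequence, we may assume that their number $k$ is constant. For these levels write $\xi_i=y_ie^{2gj_i}$, with integers $j_i\to\infty$ and $1\le y_i<e^{2g}$. We may assume that the $y_i$ converge, and we keep the same letters for their limits.

The probability that $X_i-j_i=l$ is proportional to $y_i^le^{-gl^2}$ for $l\ge-j_i$. Hence the distribution of $S-\sum j_i$ converges in total variation to one with generating function proportional to $\prod_i\Theta(y_iu)$.

Both $m$ and $m+1$ are most probable values of $S$. So the limit is not a point mass, which gives $k\ge1$. For the same reason $m-\sum j_i$ stays bounded, and we may assume that it equals a constant $m_0$. Then every $h_l$ has a positive limit, and $\Phi_\infty$ is a positive multiple of (17). This contradicts (20) and proves the claim.

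**Step 5: counting the remaining indices.** At most $1+1/\eta$ indices satisfy $\nu<1/\eta$. Any other index not covered by Steps 3 and 4 has
$$W(\mu_m)<w,\qquad W'(\mu_m)\ge\eta.\tag{25}$$
Direct differentiation gives $0<W'\le W$ and $|W''|\le W'$. So (25) implies $W(\mu_m)-W(\mu_m-1)\ge\eta/e$.

As $W$ is positive and increasing, a set of such points with mutual distances at least 1 has at most $ew/\eta$ elements. Hence all points (25) are covered by at most $ew/\eta$ intervals $[a,a+1)$ with $W(a)<w$.

On each interval $W\le ew$, and $d\,\mathbb ES/d\mu=\operatorname{Var}S\le Cew$. By (23), each $m$ is within a bounded distance of $\mathbb ES$ evaluated at $\mu_m$. So the number of integers $m$ with $\mu_m$ in one interval is bounded in terms of $g$ alone. Together with Step 1, this proves (B).

The same estimates show that the threshold $g_*$ is not peculiar to the dilute limit used in (13). Let $x_2=\dots=x_s$, and let $N,s\to\infty$ in any manner. If $W(\mu_N)$ were bounded along a subsequence, then $\xi_i\to0$ and $\mathbb ES\le CW$, contrary to (23) with $m=N$. So $W(\mu_N)\to\infty$. Equation (24), and (19) with $\nu=0$, now give $\Phi\to f$.

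Thus $P$ has at least $\kappa(g)$ non-real zeros once both $N$ and $s$ are large. In particular, for $g<g_*$ they occur in the thermodynamic limit at every filling, and necessarily $K(g)\ge\kappa(g)$.

### 4.2 Attractive interaction

For $g<0$ the zeros behave differently. Put $R=(x_2^N+\dots+x_s^N)^{1/N}$ and $\delta=5s^2e^{-|g|N}$. If $\delta\le\frac12$, the zeros of $P$ are
$$z_l=R\exp\frac{i\pi(2l+1)+v_l}N,\qquad|v_l|<\delta,\qquad l=0,\dots,N-1.\tag{26}$$

Indeed, at most $s^{r+1}$ configurations have largest occupation number $N-r$, and each of them has $\sum n_i^2\le N(N-r)$. Since $x_i\le R$ for $i\ge2$, summing over $r\ge1$ gives
$$\left|e^{-|g|N^2}R^{-N}P(R\zeta)-\zeta^N-1\right|\le0.4\,\delta\max(1,|\zeta|^N).$$
Put $\zeta=\exp[(i\pi(2l+1)+v)/N]$ with $|v|=\delta$. The right-hand side is less than $0.66\,\delta$, while $|\zeta^N+1|=|1-e^v|\ge0.7\,\delta$. Rouché's theorem gives (26).

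This extends the two-level limit $\beta\to\infty$ of [10] to finite temperatures and any $s$. These zeros are detected through (6) by choosing $x_1=|z_l|$ and varying $\tau$.

## 5 Bose particles on two levels

Let us take $s=2$, $g>0$ and $q=z/x_2$. Then $P$ is a positive multiple of
$$P_1(q)=\sum_{n=0}^Ne^{-2gn(n-N)}q^n.\tag{27}$$
This is a Taylor section of $f$, with $g$ replaced by $2g$, evaluated at $e^{2gN}q$.

According to [13], for $N\ge2$ the polynomial $\sum_{n\le N}a^{-n^2}z^n$ has only real zeros if and only if $a^2\ge c_N$. Here $4=c_2>c_4>\cdots$, $3=c_3<c_5<\cdots$, and $c_N\to q_\infty$. The exact two-level condition is therefore $g\ge\frac14\ln c_N$.

The constant $\frac12\ln2$ of [10] is the value for $N=2$, and the limit for large $N$ is $g_*/2$. Since $\frac12\ln2<g_*$, statement (A) shows that the condition of [10] does not suffice for many levels.

For two levels the number of non-real zeros can be bounded explicitly. We compare (27) with the complete theta function, a standard device in this subject. For $g>\pi/2$ all zeros are real, so let $g\le\pi/2$.

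At $q_l=-e^{4gl-2gN}$, with $l=0,\dots,N$, we have
$$(-1)^le^{-2gl^2}P_1(q_l)=\sum_{k=-l}^{N-l}(-1)^ke^{-2gk^2}.\tag{28}$$
By Poisson summation, the sum over all integers $k$ equals
$$\sqrt{\frac\pi{2g}}\sum_{k=-\infty}^\infty e^{-\pi^2(2k+1)^2/(8g)}>2e^{-\pi^2/(8g)}.$$
The two omitted tails are alternating series. Their moduli are at most $e^{-2g(l+1)^2}$ and $e^{-2g(N-l+1)^2}$.

Put $L=\lceil\pi/(4g)\rceil-1$. For $L\le l\le N-L$ each tail is at most $e^{-\pi^2/(8g)}$, so (28) is positive. Thus $P_1$ changes sign at least $N-2L$ times, and for every $N$
$$\#\{\text{non-real Lee-Yang zeros}\}<\frac\pi{2\beta\gamma}.\tag{29}$$

The constant $\pi/2$ cannot be reduced. As $N\to\infty$, $P_1(e^{-2gN}z)$ tends to $f$ with parameter $2g$. This gives $\kappa(2g)$ non-real zeros inside the unit circle. The symmetry $P_1(q)=q^NP_1(1/q)$ gives as many outside it. Finally, $2\kappa(2g)\sim\pi/(2g)$ as $g\to0$.

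## 6 Conclusion

We have shown that the real Lee-Yang zeros of the Bose gas (1) are exactly the zeros of the symmetrized correlation function (7), taken at one fixed delay as a function of one level energy.

For repulsive interaction, all zeros are real for every particle number, number of levels and spectrum if and only if $\beta\gamma\ge\frac12\ln q_\infty$, that is, $k_BT\le1.704\ldots\gamma$. Below this temperature they are simple and strictly interlace with the zeros of the correlation function studied in [10].

At any temperature, all but a bounded number of zeros appear as sign changes of (7). Both the bound on the exceptions and the lower bound on the slope at these sign changes are independent of the size and spectrum of the system.

Our proof of (B) uses compactness and does not give numerical values of $K(g)$ and $\eta(g)$. Whether a bound of order $1/(\beta\gamma)$, as in (29), holds uniformly in $s$ remains open. As in [10], tunnelling between the levels has not been included.
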